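\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\usepackage[margin=1in]{geometry}

\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\V}{\mathscr{V}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\OO}{\mathcal{O}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{para}[theorem]{}
\numberwithin{equation}{theorem}

\title{Asymptotic support varieties of Tor modules over complete intersection rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
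\noindent
Let $M$ and $N$ be finitely generated modules over a local complete intersection ring $A$, and write
$\V_A(-)$ for the support variety. Dao and Sanders asked whether
\[
 \bigcup_{i=0}^{n}\V_A\left(\Tor_i^A(M,N)\right)
\]
is independent of $n$ for $n\gg0$. We show that the answer is negative. For all $d\geqslant2$ and
$c\geqslant4$, and in every characteristic, we construct an example of dimension $d$ and codimension $c$ in
which this set consists of exactly $\lfloor n/2\rfloor+2$ hyperplanes for each $n\geqslant1$. For
$d\geqslant4$ the ring can be taken to be a normal domain. Both bounds on $d$ are optimal: we prove that if
$\Tor_i^A(M,N)$ has dimension at most one for $i\gg0$, then its support variety eventually depends only on
the parity of $i$. We also show that the answer is affirmative in codimension at most two.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $(A,\m,k)$ be a local complete intersection ring of codimension $c$, and let $M$ and $N$ be finitely
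generated $A$-modules. Avramov \cite{Av89} attached to $M$ a closed cone $\V_A(M)$ in $\overline{k}^{\,c}$,
its support variety, whose dimension measures the growth of the Betti numbers of $M$. Avramov and Buchweitz
\cite[6.1]{AB00} showed that $\Tor_i^A(M,N)$ vanishes for all $i\gg0$ exactly when the cones $\V_A(M)$ and
$\V_A(N)$ meet only at the origin.

The support varieties of the Tor modules themselves were studied by Dao and Sanders \cite{DS17}. They proved
that if all higher Tor modules vanish, then the support of $M\otimes_AN$ is the join of the supports of $M$
and $N$. Iyengar, Pollitz and Sanders \cite{IPS22} later extended this formula to derived tensor products.
For arbitrary $M$ and $N$, Dao and Sanders \cite[Section~7, Question~1]{DS17} asked:
\begin{center}
 ($\dagger$)\hfill does ~$\displaystyle\bigcup_{i=0}^{n}\V_A\left(\Tor_i^A(M,N)\right)$~ stabilize as $n$
 tends to infinity?\hfill\;
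\end{center}
They work with the associated projective varieties, which makes no difference to the question. They noted
that the answer is affirmative if $\Tor_i^A(M,N)=0$ for $i\gg0$, and also if $A$ is a hypersurface, because
the Tor modules are then eventually periodic.

The corresponding question for Ext is governed by a theorem of Gulliksen \cite[3.1]{Gu74}, according to which
$\bigoplus_i\Ext_A^i(M,N)$ is finitely generated over the ring of cohomology operators. For Tor there is a
dual finiteness statement when the high Tor modules have finite length; see \cite{Gu74} and \cite{Da07}.
Beyond that case, Ghosh, Mallick and Puthenpurakal \cite[Section~5]{GMP19} studied the associated primes of
Tor modules of dimension at most one.

In this article we answer ($\dagger$) in the negative. Given $d\geqslant2$ and $c\geqslant4$, we construct, in
every characteristic, a ring $A$ of dimension $d$ and codimension $c$, two modules $M$ and $N$, and pairwise
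distinct hyperplanes $H_0,H_1,H_2,\ldots$ such that
\[
 \bigcup_{i=0}^{n}\V_A\left(\Tor_i^A(M,N)\right)=H_0\cup H_1\cup\cdots\cup H_{\lfloor n/2\rfloor+1}
 \quad\mbox{for all }n\geqslant1.
\]
The union over all $i$ is not even closed. When $d\geqslant4$, the ring can be chosen to be a normal domain.
The hyperplanes are indexed by the multiples of a point of infinite order on an elliptic curve. The use of
such a point to defeat a finiteness statement goes back to Rees \cite{Re58}.

We also determine the least dimension in which this can happen. We prove that if
$\dim\Tor_i^A(M,N)\leqslant1$ for all $i\gg0$, then
\begin{center}
 ($\dagger\dagger$)\hfill $\V_A\left(\Tor_{2i}^A(M,N)\right)$ ~and~ $\V_A\left(\Tor_{2i+1}^A(M,N)\right)$
 ~are constant for $i\gg0$.\hfill\;
\end{center}
So there is no counterexample of dimension at most one, and no normal one of dimension at most three. We show
further that there is none of codimension at most two. We have not determined whether the least codimension
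of a counterexample is three or four.

Section~\ref{sec:operators} collects the facts on cohomology operators that we need. We prove
($\dagger\dagger$) in Section~\ref{sec:stability} and construct the counterexamples in
Section~\ref{sec:instability}. Rings of small codimension are treated in Section~\ref{sec:codim}.

\section{Cohomology operators}\label{sec:operators}

Throughout this section, $(Q,\mathfrak n)$ is a regular local ring with algebraically closed residue field
$k$, and $A=Q/(f_1,\ldots,f_c)$, where $f_1,\ldots,f_c\in\mathfrak n^2$ is a regular sequence. We write
$(-)^\vee$ for the Matlis dual over $A$.

\begin{para}\label{para:operators}
Let $(\mathbb F,\partial)$ be a complex of free $A$-modules. Lift $\partial$ to a map $\widetilde\partial$ of
free $Q$-modules, and write $\widetilde\partial^{\,2}=\sum_jf_j\widetilde t_j$. The reductions
$t_1,\ldots,t_c$ of the $\widetilde t_j$ are chain maps of degree $-2$ on $\mathbb F$. Up to homotopy they are
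unique, commute with each other, and commute with all chain maps \cite[Section~1]{Ei80}. Consequently
\[
 \Ext_A^\star(M,D):=\bigoplus_{i\geqslant0}\Ext_A^i(M,D)
\]
is a graded module over $A[t]:=A[t_1,\ldots,t_c]$, with $\deg t_j=2$, and the maps in the long exact
sequences of Ext are $A[t]$-linear.

We record two consequences of the definition. First, the operators of $\mathbb F\otimes_A\mathbb G$ are
$t_j\otimes1+1\otimes t_j$. Second, $t_j$ induces zero on the homology of $\mathbb F$. Indeed, if
$\widetilde z$ lifts a cycle $z$, then $\widetilde\partial\widetilde z=\sum_jf_jw_j$ for some $w_j$. Applying
$\widetilde\partial$ and using the regularity of the sequence, we find that $t_jz$ is the reduction of
$\widetilde\partial w_j$. It follows that the two actions of $t_j$ on $\Tor^A(M,N)$, obtained by resolving
$M$ or $N$, differ only by a sign; cf.\ \cite{AS98}.
\end{para}

\begin{para}\label{para:Shamash}
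Let $M$ be a finitely generated $A$-module, and let $\mathbb P$ be a finite free resolution of $M$ over $Q$.
Let $\Gamma$ be the divided power algebra over $A$ on variables $y_1,\ldots,y_c$ of degree $2$. By the
construction of Shamash and Eisenbud \cite[Section~7]{Ei80}, there is an $A$-free resolution $\mathbb F$ of
$M$ with underlying graded module $\mathbb P\otimes_Q\Gamma$, on which $t_j$ acts by
$y_j^{(p)}\mapsto y_j^{(p-1)}$. Thus, for every $A$-module $D$, the complex $\Hom_A(\mathbb F,D)$ is, as a
graded $A[t]$-module, the module of polynomials $\Hom_Q(\mathbb P,D)[t_1,\ldots,t_c]$.

For $M=k$ and $\mathbb P$ the Koszul complex, one can take for $\mathbb F$ the resolution of Tate
\cite{Ta57}, which is minimal. In particular, $\Ext_A^\star(k,k)$ is free over $k[t]$.
\end{para}

\begin{para}\label{para:varieties}
Let $X$ be a finitely generated $A$-module. Its \emph{support variety} $\V_A(X)$ is the union of $\{0\}$ and
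the zero set in $k^c$ of $\ann_{k[t]}\Ext_A^\star(X,k)$. We use the following properties.
\begin{itemize}
 \item[(a)] $\V_A(X\oplus Y)=\V_A(X)\cup\V_A(Y)$. In a bounded exact sequence of finitely generated modules,
 the variety of each term lies in the union of the varieties of the other terms.
 \item[(b)] If $\dim\V_A(X)\leqslant1$, then the minimal free resolution of $X$ is eventually periodic of
 period $2$.
 \item[(c)] The $k[t]$-modules $\Ext_A^\star(X,k)$ and $\Ext_A^\star(k,X^\vee)$ have the same annihilator.
\end{itemize}
Property (a) comes from the long exact sequences. In (b) the Betti numbers of $X$ are bounded \cite{Av89}, so
\cite[4.1]{Ei80} applies. For (c), both modules are the graded dual of $\Tor^A(X,k)$, and by
\ref{para:operators} the two actions differ by the substitution $t\mapsto-t$, which fixes every homogeneous
ideal.
\end{para}

\begin{para}\label{para:reduction}
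An arbitrary local complete intersection ring $(A,\m,k)$ has a flat local extension $A'$ which is complete,
has maximal ideal $\m A'$, and has residue field $\overline k$. Then $A'$ is of the form considered above, and
$\V_A(X)=\V_{A'}(X\otimes_AA')$; see \cite[Section~5]{AB00}. This base change commutes with Tor and preserves
the dimensions of modules and the codimension of the ring. In proving positive results we may therefore
replace $A$ by $A'$.
\end{para}

The next lemma is a variant of Gulliksen's theorem \cite[3.1]{Gu74}, and the proof follows his induction on
$c$. The device of discarding finitely many degrees appears in \cite{Da07}. Note that $D$ is not assumed to be
finitely generated.

\begin{lemma}\label{lemma:fg}
Let $M$ be a finitely generated $A$-module, $\mathscr S$ a commutative Noetherian $A$-algebra, and $D$ an
$\mathscr S$-module. Suppose that $\Ext_A^i(M,D)$ is finitely generated over $\mathscr S$ for each
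$i\geqslant m$. Then $\bigoplus_{i\geqslant m}\Ext_A^i(M,D)$ is finitely generated over
$\mathscr S[t_1,\ldots,t_c]$.
\end{lemma}

\begin{proof}
Let $\mathbb F$ be as in \ref{para:Shamash}. Put $X_c:=\Hom_A(\mathbb F,D)$ and $X_{l-1}:=X_l/t_lX_l$ for
$l=c,\ldots,1$. These are complexes of $\mathscr S$-modules, $t_l$ is injective on $X_l$, and $X_0$ is bounded.
We have exact sequences
\begin{equation}\label{eq:les}
 H^{i-2}(X_l)\stackrel{t_l}{\longrightarrow}H^i(X_l)\longrightarrow H^i(X_{l-1})\longrightarrow H^{i-1}(X_l).
\end{equation}
Set $m_l:=m+c-l$. By descending induction on $l$, the $\mathscr S$-module $H^i(X_l)$ is finitely generated for
each $i\geqslant m_l$.

We now show by ascending induction on $l$ that $Y_l:=\bigoplus_{i\geqslant m_l}H^i(X_l)$ is finitely generated
over $\mathscr S[t]$. For $l=0$ this holds because $X_0$ is bounded. Let $l\geqslant1$. By \eqref{eq:les}, the
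part of $Y_l/t_lY_l$ in degrees at least $m_l+2$ embeds in $Y_{l-1}$, so it is finitely generated. The two
remaining components are finitely generated over $\mathscr S$. Hence $Y_l/t_lY_l$ is finitely generated, and so
is $Y_l$ by the graded Nakayama lemma. The case $l=c$ is the assertion.
\end{proof}

\section{Asymptotic support varieties: Stability}\label{sec:stability}

The aim of this section is to prove ($\dagger\dagger$).

\begin{theorem}\label{theorem:stability}
Let $A$ be a local complete intersection ring, and let $M$ and $N$ be finitely generated $A$-modules such that
$\dim\Tor_i^A(M,N)\leqslant1$ for all $i\gg0$. Then
\[
 \V_A\left(\Tor_{i+2}^A(M,N)\right)=\V_A\left(\Tor_i^A(M,N)\right)\quad\mbox{for all }i\gg0.
\]
In particular, $(\dagger)$ has an affirmative answer for $M$ and $N$.
\end{theorem}

By \ref{para:reduction}, we may assume that $A$ is complete and is as in Section~\ref{sec:operators}. Two sets
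of cohomology operators occur in the proof. We write $u_1,\ldots,u_c$ for those on $\Ext_A^\star(M,-)$, and
keep $t_1,\ldots,t_c$ for those on $\Ext_A^\star(k,-)$. Put $\mathscr S:=A[u_1,\ldots,u_c]$, with
$\deg u_j=2$.

The graded Matlis dual of $\Tor^A(M,N)$ need not be finitely generated over $\mathscr S$. The following lemma,
whose proof is postponed to the end of the section, shows that a weaker property is enough.

\begin{lemma}\label{lemma:annihilators}
Let $D=\bigoplus_{i\geqslant m}D_i$ be a graded $\mathscr S$-module. Suppose that, for some $x\in\m$, both
$(0:_Dx)$ and $D/xD$ are finitely generated over $\mathscr S$. Then
\[
 \ann_{k[t]}\Ext_A^\star(k,D_{i+2})=\ann_{k[t]}\Ext_A^\star(k,D_i)\quad\mbox{for all }i\gg0.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{theorem:stability}]
Replacing $N$ by its second syzygy only shifts the high Tor modules by two. So we may assume that $N$ is a
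submodule of a free module. Write $T_i:=\Tor_i^A(M,N)$, and choose $m\geqslant1$ such that
$\dim T_i\leqslant1$ for all $i\geqslant m-1$. Consider the graded $\mathscr S$-module
\[
 D:=\bigoplus_{i\geqslant m}\Ext_A^i(M,N^\vee)\cong\bigoplus_{i\geqslant m}T_i^\vee .
\]
By \ref{para:varieties}(c), it suffices to check that $D$ satisfies the hypothesis of
Lemma~\ref{lemma:annihilators}. If $\dim A=0$, then $D$ is finitely generated by Lemma~\ref{lemma:fg}, and we
take $x=0$.

Suppose that $\dim A\geqslant1$. For $i\geqslant m-1$, the support of $T_i$ contains only finitely many
non-maximal primes. Together with the associated primes of $A$, these form a countable set of non-maximal
primes. Countable prime avoidance holds in complete local rings \cite{SV85}, so there is $x\in\m$ outside all of
them. Then $x$ is $N$-regular, and $T_i/xT_i$ and $(0:_{T_i}x)$ have finite length for $i\geqslant m-1$. Hence
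$\Tor_i^A(M,N/xN)$ has finite length for $i\geqslant m$, and so does its Matlis dual. By Lemma~\ref{lemma:fg},
\[
 D':=\bigoplus_{i\geqslant m}\Ext_A^i\left(M,(N/xN)^\vee\right)
\]
is finitely generated over $\mathscr S$. Now apply $\Ext_A^\star(M,-)$ to
\[
 0\longrightarrow(N/xN)^\vee\longrightarrow N^\vee\stackrel{x}{\longrightarrow}N^\vee\longrightarrow0 .
\]
The long exact sequence exhibits $(0:_Dx)$ as a quotient of $D'$, and $D/xD$ as a submodule of $D'$ up to a
shift in degree. Both are therefore finitely generated over $\mathscr S$.
\end{proof}

If $A_{\mathfrak p}$ is regular, then $\Tor_i^A(M,N)_{\mathfrak p}=0$ for $i>\dim A$. This gives:

\begin{corollary}\label{corollary:stability}
Let $A$ be a local complete intersection ring such that $A_{\mathfrak p}$ is regular whenever
$\dim A/\mathfrak p\geqslant2$. Then the conclusion of Theorem~\ref{theorem:stability} holds for all finitely
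generated $A$-modules $M$ and $N$. This applies if $\dim A\leqslant1$, if $A$ is an isolated singularity, and
if $A$ is normal of dimension at most $3$.
\end{corollary}

It remains to prove the lemma. Its first step is an argument of Melkersson on cofinite modules
\cite[Section~3]{Me05}. Its last step, in which stability is read off from the annihilators of the components
of a bigraded module, was used for complexities by Ghosh and Puthenpurakal \cite[Section~6]{GP16}.

\begin{proof}[Proof of Lemma~\ref{lemma:annihilators}]
If $Y$ is a finitely generated $\mathscr S$-module, then so is each $\Ext_A^j(k,Y)$. Consider the exact
sequences of $\mathscr S$-modules
\[
 0\to(0:_Dx)\to D\to xD\to0\quad\mbox{and}\quad0\to xD\to D\to D/xD\to0 .
\]
For each $j$ they induce maps
\[
 \Ext_A^j(k,D)\stackrel{\rho}{\longrightarrow}\Ext_A^j(k,xD)\stackrel{\iota}{\longrightarrow}\Ext_A^j(k,D).
\]
The kernel of $\rho$ is a quotient of $\Ext_A^j(k,(0:_Dx))$, and the kernel of $\iota$ is a quotient of
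$\Ext_A^{j-1}(k,D/xD)$. So both kernels are finitely generated. The composite $\iota\rho$ is multiplication by
$x$, which is zero. Thus the image of $\rho$ lies in the kernel of $\iota$, and $\Ext_A^j(k,D)$ is finitely
generated over $\mathscr S$.

Put $\mathscr E_i:=\Ext_A^\star(k,D_i)$. By Lemma~\ref{lemma:fg}, applied with $k$ in place of $M$, the
bigraded module
\[
 \Ext_A^\star(k,D)=\bigoplus_{i\geqslant m}\mathscr E_i
\]
is finitely generated over $\mathscr S[t]$. It is killed by $\m$, so it is finitely generated over
$k[t][u_1,\ldots,u_c]$. Therefore
\[
 \mathscr E_{i+2}=u_1\mathscr E_i+\cdots+u_c\mathscr E_i\quad\mbox{for all }i\gg0 .
\]
It follows that $\ann_{k[t]}\mathscr E_i\subseteq\ann_{k[t]}\mathscr E_{i+2}$ for $i\gg0$. We obtain two
ascending chains of ideals in $k[t]$, one for each parity, and both become stationary.
\end{proof}

For comparison, the lemma applies with $x=0$ to the finitely generated module $D=\Ext_A^\star(M,N)$. The
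variety $\V_A(X)$ can also be computed from $\Ext_A^\star(k,X)$ \cite[5.6]{AB00}. So the varieties
$\V_A(\Ext_A^i(M,N))$ are eventually periodic of period $2$, without any hypothesis on dimensions. We now show
that Tor behaves differently.

\section{Asymptotic support varieties: Instability}\label{sec:instability}

We fix the following data for the whole section.

\begin{hypothesis}\label{hypothesis}
Let $k$ be an algebraically closed field, and let $E$ be an elliptic curve over $k$ with a line bundle
$\eta\in\Pic^0(E)$ of infinite order. Embed $E$ in $\mathbb P^3$ by a complete linear system of degree $4$. Its
homogeneous coordinate ring
\[
 C=k[x_0,x_1,x_2,x_3]/(q_1,q_2)
\]
is a normal domain of dimension $2$, defined by two quadrics. Let
\[
 B=k[z_1,\ldots,z_e]/(g_1,\ldots,g_r),
\]
where $r\geqslant2$ and $g_1,\ldots,g_r$ is a regular sequence of forms of degree at least $2$. Let $A$ be the
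localization of $B\otimes_kC$ at its homogeneous maximal ideal. It is a complete intersection of codimension
$r+2$ and dimension $e-r+2$. Support varieties over $A$ lie in $k^r\times k^2$, where the two factors
correspond to $g_1,\ldots,g_r$ and to $q_1,q_2$.
\end{hypothesis}

A pair $(E,\eta)$ exists whenever $k$ is not algebraic over a finite field. In characteristic zero, take an
elliptic curve of positive rank over $\mathbb Q$. In characteristic $p$, take a curve defined over
$\overline{\mathbb F}_p$ and a $k$-point which is not defined over $\overline{\mathbb F}_p$.

We work with graded modules and suppress shifts of internal degree. The support variety of such a module means
that of its localization. It can be computed from a graded minimal free resolution.

\begin{theorem}\label{theorem:counterexample}
Under Hypothesis~\ref{hypothesis}, there are finitely generated $A$-modules $M$ and $N$, and pairwise distinct
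linear hyperplanes $H_0,H_1,H_2,\ldots$ of $k^{r+2}$, such that
\[
 \bigcup_{i=0}^{n}\V_A\left(\Tor_i^A(M,N)\right)=H_0\cup H_1\cup\cdots\cup H_{\lfloor n/2\rfloor+1}
 \quad\mbox{for all }n\geqslant1.
\]
Moreover, $\bigcup_{i\geqslant0}\V_A(\Tor_i^A(M,N))$ is a Zariski dense proper subset of $k^{r+2}$.
\end{theorem}

All the geometry is contained in the next lemma, which we take for granted until the end of the section.

\begin{lemma}\label{lemma:elliptic}
There are finitely generated graded $C$-modules $W_j$ $(j\geqslant-1)$ and homomorphisms
$\alpha,\beta:W_0\to W_{-1}$ of degree one with the following properties.
\begin{itemize}
 \item[\rm(1)] Each $\ell_j:=\V_C(W_j)$ is a line through the origin of $k^2$. The lines
 $\ell_0,\ell_1,\ell_2,\ldots$ are pairwise distinct and do not cover $k^2$, and $\ell_{-1}=\ell_1$.
 \item[\rm(2)] For each $j\geqslant0$, the kernel of
 \[
  \theta_j:W_0^{\oplus(j+1)}\longrightarrow W_{-1}^{\oplus j},\qquad
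  (w_0,\ldots,w_j)\longmapsto(\alpha w_p+\beta w_{p-1})_{1\leqslant p\leqslant j},
 \]
 is isomorphic to $W_j$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{theorem:counterexample}]
Put $R:=B\otimes_kC$. We construct two finitely generated $R$-modules and localize at the end. Every $C$-module
is regarded as an $R$-module on which $z_1,\ldots,z_e$ act as zero.

Let $(\mathbb G,\partial)$ be the Tate resolution of $k$ over $B$, with operators $t_1,\ldots,t_r$ as in
\ref{para:Shamash}. Let $X$ be a nonzero finitely generated graded $C$-module with minimal free resolution
$\mathbb F$. Then $\mathbb G\otimes_k\mathbb F$ is its minimal free resolution over $R$, so
\[
 \Ext_R^\star(X,k)=\Ext_B^\star(k,k)\otimes_k\Ext_C^\star(X,k).
\]
The operators attached to $g_1,\ldots,g_r$ act on the first factor, which is free over $k[t_1,\ldots,t_r]$.
Those attached to $q_1,q_2$ act on the second. Hence
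\begin{equation}\label{eq:product}
 \V_A(X)=k^r\times\V_C(X).
\end{equation}
Set $H_j:=k^r\times\ell_j$ for $j\geqslant0$. These are pairwise distinct hyperplanes.

Consider the chain map of degree $-2$
\[
 \theta:=t_1\otimes\alpha+t_2\otimes\beta:\ \mathbb G\otimes_kW_0\longrightarrow\mathbb G\otimes_kW_{-1}.
\]
Define a complex $\mathbb K$ of finitely generated $R$-modules by
\[
 K_i:=(G_{i+1}\otimes_kW_0)\oplus(G_i\otimes_kW_{-1})\quad\mbox{for }i\geqslant0,
\]
with differential $(v,w)\mapsto(-\partial v,\ \theta v+\partial w)$ on $K_i$ for $i\geqslant1$. The subcomplex
$\mathbb G\otimes_kW_{-1}$ has homology only in degree zero. So does the quotient complex, which resolves
$B_+\otimes_kW_0$. Therefore $\mathbb K$ has homology only in degree zero. Set
\[
 M:=C\quad\mbox{and}\quad N:=H_0(\mathbb K).
\]

Since $R$ is flat over $B$ and $M=k\otimes_BR$, and since each $K_i$ is free over $B$, there are isomorphisms
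of $R$-modules
\[
 \Tor_i^R(M,N)\cong\Tor_i^B(k,N)\cong H_i(k\otimes_B\mathbb K).
\]
Write $\overline G_i:=k\otimes_BG_i$. As $\mathbb G$ is minimal, only $\theta$ survives in the differential of
$k\otimes_B\mathbb K$. Thus
\begin{align*}
 \Tor_i^R(M,N)\cong{}&\Ker\left(\overline G_{i+1}\otimes_kW_0\stackrel{\theta}{\longrightarrow}
 \overline G_{i-1}\otimes_kW_{-1}\right)\\
 &\oplus\Coker\left(\overline G_{i+2}\otimes_kW_0\stackrel{\theta}{\longrightarrow}
 \overline G_i\otimes_kW_{-1}\right).
\end{align*}
Let $\Gamma_j$ be the $k$-space with basis $y_1^{(p)}y_2^{(j-p)}$, $0\leqslant p\leqslant j$. Let
$U=\bigoplus_sU_s$ be the tensor product of the exterior algebra on $e$ generators of degree one and the divided
power algebra on $y_3,\ldots,y_r$. Note that $U_0$ and $U_1$ are nonzero. By \ref{para:Shamash},
\[
 \overline G_i=\bigoplus_{s+2j=i}U_s\otimes_k\Gamma_j ,
\]
and $t_1,t_2$ act only on the second factor. In the given bases, the map
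$\Gamma_j\otimes_kW_0\to\Gamma_{j-1}\otimes_kW_{-1}$ induced by $\theta$ is exactly $\theta_j$. Put
$Z_j:=\Coker(\theta_j)$. Lemma~\ref{lemma:elliptic}(2) now gives, for all $i\geqslant0$,
\begin{equation}\label{eq:Tor}
 \Tor_i^R(M,N)\cong\bigoplus_{s+2j=i+1}(U_s\otimes_kW_j)\ \oplus\bigoplus_{s+2j=i+2}(U_s\otimes_kZ_j),
\end{equation}
where $s,j\geqslant0$.

Apply \ref{para:varieties}(a) to the exact sequence
\[
 0\longrightarrow W_j\longrightarrow W_0^{\oplus(j+1)}\longrightarrow W_{-1}^{\oplus j}\longrightarrow Z_j
 \longrightarrow0 .
\]
Since $\ell_{-1}=\ell_1$, we get
\[
 \V_C(Z_j)\subseteq\ell_0\cup\ell_1\cup\ell_j\quad\mbox{and}\quad\ell_j\subseteq\ell_0\cup\ell_1\cup\V_C(Z_j).
\]
In particular, $\ell_j\subseteq\V_C(Z_j)$ for $j\geqslant2$.

By \eqref{eq:product} and \eqref{eq:Tor}, the variety of $\Tor_i^R(M,N)$ lies in
$H_0\cup\cdots\cup H_{\lfloor i/2\rfloor+1}$. Conversely, $W_0$ is a direct summand of $\Tor_0^R(M,N)$, and $W_1$
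is one of $\Tor_1^R(M,N)$. For $j\geqslant2$, the module $Z_j$ is a direct summand of $\Tor_{2j-2}^R(M,N)$. So,
for $n\geqslant1$, each $H_j$ with $j\leqslant\lfloor n/2\rfloor+1$ lies in the variety of $\Tor_i^R(M,N)$ for
some $i\leqslant n$. After localizing $M$ and $N$, this is the asserted equality.

Finally, the union of all the $H_j$ is dense because there are infinitely many of them. It is a proper subset
by Lemma~\ref{lemma:elliptic}(1).
\end{proof}

\begin{corollary}\label{corollary:counterexample}
Let $d\geqslant2$ and $c\geqslant4$, and let $k$ be an algebraically closed field which is not algebraic over a
finite field. Then $(\dagger)$ has a negative answer over some local complete intersection $k$-algebra of
dimension $d$ and codimension $c$. If $d\geqslant4$, this algebra can be chosen to be a normal domain. Neither
bound on $d$ can be lowered.
\end{corollary}

\begin{proof}
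Take $r=c-2$ and $e=r+d-2$ in Hypothesis~\ref{hypothesis}. If $d\geqslant4$, let $g_1,\ldots,g_r$ be general
quadrics. By Bertini's theorem, $B$ is then the coordinate ring of a smooth complete intersection of positive
dimension, so it is a normal domain. As $k$ is algebraically closed, $B\otimes_kC$ is a normal domain too. The
last assertion follows from Corollary~\ref{corollary:stability}.
\end{proof}

We return to the lemma. It rests on the classical correspondence between line bundles of degree two on $E$ and
rulings of the quadrics that contain $E$.

\begin{proof}[Proof of Lemma~\ref{lemma:elliptic}]
For a line bundle $L$ on $E$, put $W(L):=\bigoplus_{n\in\mathbb Z}H^0(E,L(n))$.

Let $L$ have degree $2$. Then $L^\dagger:=L^{-1}(1)$ also has degree $2$. Choose bases $\sigma_1,\sigma_2$ of
$H^0(L)$ and $\tau_1,\tau_2$ of $H^0(L^\dagger)$. Neither pair has a common zero. The products $\sigma_a\tau_b$
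lie in $H^0(\OO_E(1))$, so they form a $2\times2$ matrix $\varphi$ of nonzero linear forms in $x_0,\ldots,x_3$.
Its determinant $q_L$ vanishes on $E$, and therefore
\[
 q_L=a_1q_1+a_2q_2\quad\mbox{for some }a_1,a_2\in k .
\]
If $q_L$ were zero, unique factorization would make the linear form $\sigma_1\tau_1$ proportional to
$\sigma_1\tau_2$ or to $\sigma_2\tau_1$, which is impossible. So $q_L\neq0$. Let $\ell(L)\subseteq k^2$ be the
line spanned by $(a_1,a_2)$. It does not depend on the bases, and transposing $\varphi$ shows that
$\ell(L^\dagger)=\ell(L)$.

We claim that $W(L)$ is finitely generated and that
\begin{equation}\label{eq:line}
 \V_C(W(L))=\ell(L).
\end{equation}
The matrix $\varphi$ and its adjugate $\psi$ form a matrix factorization of $q_L$. By \cite[Section~5]{Ei80},
they define a periodic exact complex over $k[x_0,\ldots,x_3]/(q_L)$ whose cokernels are maximal Cohen--Macaulay.
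The ring $C$ is the quotient of this hypersurface by a nonzerodivisor. Hence
\[
 \cdots\longrightarrow C^2\stackrel{\varphi}{\longrightarrow}C^2\stackrel{\psi}{\longrightarrow}C^2
 \stackrel{\varphi}{\longrightarrow}C^2
\]
is the minimal free resolution of a graded $C$-module $W$ of depth $2$. On $E$, the map $\varphi$ factors as
\[
 \OO_E(-1)^{\oplus2}\stackrel{\tau}{\longrightarrow}L^{-1}\stackrel{\sigma}{\longrightarrow}\OO_E^{\oplus2}.
\]
The first map is surjective, and the second has cokernel $L$. So the sheaf associated with $W$ is $L$. Since
$W$ has depth $2$, it follows that $W\cong W(L)$. Over the polynomial ring we have
$\varphi\psi=\psi\varphi=(a_1q_1+a_2q_2)\,\mathrm{id}$. Thus the two cohomology operators act on
$\Ext_C^\star(W,k)$ as $a_1$ and $a_2$ times the periodicity map. A form annihilates this module exactly when it
vanishes at $(a_1,a_2)$, which proves \eqref{eq:line}.

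Next we claim that at most two isomorphism classes of $L$ give the same line $\ell(L)$. The quadric surface
$X=\{q_L=0\}$ is irreducible, because it contains $E$ and $E$ lies in no plane. So $X$ is smooth or is a cone
over a smooth conic, and the lines on $X$ form at most two irreducible one-parameter families. For a nonzero
$\sigma\in H^0(L)$, the equations $\sigma\tau_1=\sigma\tau_2=0$ define a line on $X$. Its scheme-theoretic
intersection with $E$ is the divisor of $\sigma$. As $\sigma$ varies, these lines fill out one of the families.
That family determines $L$, since any of its members cuts out a divisor of $L$. This proves the claim. In
particular,
\begin{equation}\label{eq:fibre}
 \mbox{if $L\not\cong L^\dagger$ and $\ell(L')=\ell(L)$, then $L'\cong L$ or $L'\cong L^\dagger$.}
\end{equation}

The group $\Pic^0(E)$ is divisible, so we can choose $L_0$ with $L_0^{\otimes2}\cong\OO_E(1)$. For
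$j\in\mathbb Z$, set
\[
 L_j:=L_0\otimes\eta^{-j}\quad\mbox{and}\quad W_j:=W(L_j).
\]
The $L_j$ are pairwise non-isomorphic, and $L_j^\dagger\cong L_{-j}$. By \eqref{eq:line} and \eqref{eq:fibre},
we have $\ell_j=\ell_{j'}$ if and only if $j'=\pm j$. Now take $\epsilon\in\Pic^0(E)$ of finite order at least
$3$. The bundles $L_0\otimes\epsilon$ and $(L_0\otimes\epsilon)^\dagger\cong L_0\otimes\epsilon^{-1}$ are not
isomorphic, and neither is among the $L_j$. By \eqref{eq:fibre}, the line $\ell(L_0\otimes\epsilon)$ differs
from every $\ell_j$. This proves (1).

The line bundle $\mathcal D:=\eta(1)$ has degree $4$, so it has sections $\alpha,\beta$ without a common zero.
Since $L_0\otimes\mathcal D=L_{-1}(1)$, multiplication by them gives maps $W_0\to W_{-1}$ of degree one. For
$j\geqslant0$, consider the sequence of sheaves
\[
 0\longrightarrow L_0\otimes\mathcal D^{-j}\longrightarrow L_0^{\oplus(j+1)}\longrightarrow
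 (L_0\otimes\mathcal D)^{\oplus j}.
\]
The first map sends $s$ to $((-1)^p\alpha^{j-p}\beta^ps)_{0\leqslant p\leqslant j}$, and the second is given by
the formula for $\theta_j$. Where $\alpha$ does not vanish, the equations $\alpha w_p+\beta w_{p-1}=0$ say that
$w_p=(-\beta/\alpha)^pw_0$ for all $p$, so the sequence is exact there. By symmetry it is exact where $\beta$
does not vanish, and hence it is exact on $E$. Taking global sections of all twists, we obtain
\[
 \Ker(\theta_j)\cong W(L_0\otimes\mathcal D^{-j})=W(L_j(-j)),
\]
which is $W_j$ up to a shift. This proves (2).
\end{proof}

\section{Asymptotic support varieties: Small codimension}\label{sec:codim}

We close with a second positive result, in which there is no restriction on dimensions.

\begin{theorem}\label{theorem:codim}
Let $A$ be a local complete intersection ring of codimension $c$, and let $M$ and $N$ be finitely generated
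$A$-modules. If $\dim\V_A(M)\leqslant1$ or $\dim\V_A(M)=c$, then $(\dagger)$ has an affirmative answer for $M$
and $N$. In particular, the answer is always affirmative when $c\leqslant2$.
\end{theorem}

Again we may assume that $A$ is as in Section~\ref{sec:operators}. The following lemma is proved by the
truncation argument of Iyengar, Pollitz and Sanders \cite[Section~6]{IPS22}. We include the short proof of the
form that we need.

\begin{lemma}\label{lemma:truncation}
If $N\neq0$, then $\V_A(M)\subseteq\bigcup_{i=0}^n\V_A(\Tor_i^A(M,N))$ for some $n$.
\end{lemma}

\begin{proof}
Let $\mathbb T$ be the tensor product of the minimal free resolutions of $M$ and $N$. Then
\[
 \Ext_A^\star(\mathbb T,k)=\Ext_A^\star(M,k)\otimes_k\Ext_A^\star(N,k),
\]
and $t_j$ acts as $t_j\otimes1+1\otimes t_j$ by \ref{para:operators}. Let $\xi_1,\ldots,\xi_s$ be homogeneous
generators of $\Ext_A^\star(M,k)$ over $k[t]$, all of degree at most $n$. Choose a nonzero
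$\zeta\in\Hom_A(N,k)$. For a form $h\in k[t]$, the component of $h\cdot(\xi_l\otimes\zeta)$ in
$\Ext_A^\star(M,k)\otimes_k\Hom_A(N,k)$ is $h\xi_l\otimes\zeta$. So a form which kills every
$\xi_l\otimes\zeta$ kills $\Ext_A^\star(M,k)$.

Let $\mathbb T\to\mathbb T'$ be the soft truncation which retains the homology in degrees at most $n$. The
induced map $\Ext_A^\star(\mathbb T',k)\to\Ext_A^\star(\mathbb T,k)$ is $k[t]$-linear and is surjective in
degrees at most $n$. Its image thus contains every $\xi_l\otimes\zeta$, and
\[
 \ann_{k[t]}\Ext_A^\star(\mathbb T',k)\subseteq\ann_{k[t]}\Ext_A^\star(M,k).
\]
Successive truncations build $\mathbb T'$ from shifts of the modules $\Tor_i^A(M,N)$, $0\leqslant i\leqslant n$.
Hence the ideal on the left contains the product of the annihilators of the modules
$\Ext_A^\star(\Tor_i^A(M,N),k)$, $0\leqslant i\leqslant n$. Passing to zero sets gives the lemma.
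\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:codim}]
We may assume that $N\neq0$. If $\dim\V_A(M)\leqslant1$, then the modules $\Tor_i^A(M,N)$ are eventually
periodic by \ref{para:varieties}(b). If $\dim\V_A(M)=c$, then $\V_A(M)=k^c$, and by
Lemma~\ref{lemma:truncation} the union in $(\dagger)$ equals $k^c$ for all large $n$. When $c\leqslant2$, one of
these two cases must occur.
\end{proof}

Thus $(\dagger)$ has an affirmative answer for all rings of dimension $d$ and codimension $c$ if $d\leqslant1$
or $c\leqslant2$, and has counterexamples if $d\geqslant2$ and $c\geqslant4$. Our arguments do not decide the
case $d\geqslant2$, $c=3$. By Theorem~\ref{theorem:codim}, both modules in a counterexample of codimension three
would have support varieties of dimension two.

\end{document}
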